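\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathbb O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Short generators for centralizers]{Short generators for centralizers of
mapping classes, and Thurston equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rafi, Selinger and Yampolsky that the
centralizer of a mapping class is generated by elements of linearly bounded word
length. One averaging argument replaces the case analysis by Nielsen--Thurston
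type. We also give a short deduction of the decidability of Thurston equivalence
from canonical geometrization.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{RSY}, Rafi, Selinger and Yampolsky bounded the generators of
centralizers in mapping class groups. They combined this bound with the canonical
geometrization of \cite{SY} to decide Thurston equivalence, a problem solved by
Bartholdi and Dudko \cite{BD2} in the language of bisets. We reprove both
theorems of \cite{RSY}. The first is the following.

\begin{theorem}\label{thm:centralizer}
Let $S$ be a surface of finite type. The centralizer of any nontrivial
$\phi\in\Mod(S)$ is generated by elements whose word length is at most a constant
times that of $\phi$. The constant is independent of $\phi$.
\end{theorem}

The proof in \cite{RSY} starts from Tao's bound on conjugators and the
Masur--Minsky distance formula, and treats finite order, pseudo-Anosov and
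reducible elements in turn. It uses orbifold quotients, McCarthy's description of
pseudo-Anosov centralizers, Bowditch's tight axes, and normal forms for reducible
elements. We keep the two starting results. All the other ingredients are
replaced by the consistency theorem of \cite{BKMM} and its corollary on centroids
\cite{BM}, neither of which concerns conjugacy or centralizers.

The idea is visible in a free group. Take the longest common prefix of the words
$a,\phi a,\dots,\phi^Na$, and slide this window of exponents along the orbit.
While a given word stays in the window, the prefix travels at most once up and
down that word. Each of the $N$ steps is roughly a translate of any other, so each
is short. Thus $\phi$ moves the prefix only a little, and the same estimate can be
made in all curve graphs at once.

Our common prefixes are projections to the hulls of \cite{BKMM}; see also
\cite[Lemma 4.1]{BM} and \cite[\S6]{BHS}. Sliding a long window is the device of
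the mean ergodic theorem. The final passage from almost commuting elements to
commuting ones follows Gersten--Short \cite{GS} and Alonso--Bridson \cite{AB}. Our
key estimate, Proposition~\ref{prop:chain}, would also follow from the
semihyperbolicity of $\Mod(S)$ \cite{DMS,HHP,Du}. That is a much harder theorem,
proved with stable cubical models or injective metrics, and we do not use it.

The second theorem is the following.

\begin{theorem}\label{thm:decide}
An algorithm decides whether two given marked Thurston maps are equivalent, and
produces an equivalence when they are.
\end{theorem}

As in \cite{RSY}, we start from \cite{SY}. The plan is that of \cite{BD2,RSY}:
solve the problem on periodic pieces, lift to the other pieces, and finish with a
linear equation for Dehn twists. We shorten it by carrying a single coset of
solutions through all three stages. For pieces of degree one we use braid groups
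instead of Theorem~\ref{thm:centralizer}. This gives one algorithm for all numbers
of marked points, with no need to compute the constant of
Theorem~\ref{thm:centralizer} from $S$.

The whole proof of Theorem~\ref{thm:centralizer} is in Section~\ref{sec:mcg},
which can be read on its own.

\section{Background}

\subsection{Thurston maps}
A \emph{marked sphere} $X$ is an oriented sphere with a finite subset $Q_X$. Its
mapping class group is $\Mod(X)$, and $\PMod(X)$ is the subgroup of \emph{pure}
classes, those fixing $Q_X$ pointwise. A \emph{cover} $f\colon X\to Y$ is a
branched covering such that $Q_Y$ contains $f(Q_X)$ and the critical values. A
\emph{marked Thurston map} is a cover $X\to X$ of degree at least two. An
\emph{equivalence} from a self-cover $f$ to a self-cover $g$ is the isotopy class
of a homeomorphism $h_0$ of marked spheres such that $h_0f=gh_1$ for some $h_1$
isotopic to $h_0$ relative to the marked points.

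All maps preserve orientation. (To allow equivalences that reverse it, run the
algorithm again with $g$ conjugated by a reflection.) Inputs are piecewise linear.
Equality of mapping classes is decidable, so an equivalence that is known to exist
can be found by enumeration. Until Section~\ref{sec:algorithm}, marked spheres
have at least three marked points.

\subsection{Cosets and lifts}\label{ss:lifts}
Let $E$ be a subset of a group which is empty or a coset of a finitely generated
subgroup. To \emph{compute} $E$ means to decide whether it is empty and, if not, to
find $c$ and finitely many generators of $H$ with $E=cH$.

\begin{lemma}\label{lem:cosets}
\emph{(a)} Suppose the group acts computably, with finite orbits, on a set in
which equality is decidable. Given $E$ and points $u,v$, one can compute
$\{h\in E: hu=v\}$.

\emph{(b)} If a finite union of computed sets is known to be empty or a coset,
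then it can be computed.
\end{lemma}

\begin{proof}
For (a), list the orbit $Hu$, look for $c^{-1}v$ in it, and take Schreier's
generators for the stabilizer of $u$ in $H$. For (b), if $\bigcup c_iH_i$ is a
coset $c_1H$, then the $H_i$ and the elements $c_1^{-1}c_i$ generate $H$.
\end{proof}

Let $f,g\colon X\to Y$ be covers. We say that $h\in\PMod(Y)$ \emph{lifts} if
$hf=gh'$ for a homeomorphism $h'$ fixing $Q_X$ pointwise. A deck transformation
fixing three points is trivial, and isotopies lift. Hence the class
$\lambda_{f,g}(h)\in\PMod(X)$ of $h'$ is well defined. Whenever the right side is
defined,
\begin{equation}\label{eq:cocycle}
\lambda_{f,g}(ck)=\lambda_{f,g}(c)\,\lambda_{f,f}(k).
\end{equation}

Let $[f]$ be the class of $f$ up to precomposition with pure homeomorphisms. It is
specified by finite data: the monodromy permutations, with a cycle labelled by each
point of $Q_X$, up to simultaneous conjugation. Now $h$ lifts exactly when
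$h[f]=[g]$. So Lemma~\ref{lem:cosets}(a) computes the set of elements of a given
coset that lift, and \eqref{eq:cocycle} computes the graph of $\lambda_{f,g}$ over
that set.

\subsection{Canonical decomposition}\label{ss:decomp}
We recall Pilgrim's construction \cite{P1,P2}; see also \cite{Se,SY}. A marked
Thurston map $f$ has a \emph{canonical obstruction} $\Gamma_f$, which is a possibly
empty multicurve. Any equivalence from $f$ to $g$ carries $\Gamma_f$ to $\Gamma_g$.
Up to isotopy and repetition, the essential non-peripheral components of
$f^{-1}(\Gamma_f)$ are exactly the curves of $\Gamma_f$.

Cutting along $\Gamma_f$ and collapsing each boundary curve to a marked point gives
marked spheres, the \emph{thick parts}. Each thick part $X$ is represented by
exactly one component of the complement of $f^{-1}(\Gamma_f)$, once the inessential
and peripheral holes of that component are filled. Restricting $f$ to it gives a
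cover $f_X\colon X\to\tau_fX$ onto a thick part. If $X$ is periodic under $\tau_f$,
the composition of these covers around its cycle is its \emph{first return map}.

Let $\Omega$ be the group of maps $x\mapsto\pm x+v$ of $\R^2$ with $v\in\Z^2$. The
sphere $\OO=\R^2/\Omega$ has four \emph{corners}, the images of $\frac12\Z^2$. An
\emph{affine map} of $\OO$ is one induced by $x\mapsto Ax+b$, where
$b\in\frac12\Z^2$ and $A$ is an integer matrix. Its degree is $\det A$.

\begin{theorem}[{\cite[Theorem 6.1]{SY}, \cite{Se}}]\label{thm:SY}
There is an algorithm that finds $\Gamma_f$ and, for each first return map of
degree at least two, an equivalent model of one of two kinds:
\begin{enumerate}
\item a marked rational map whose orbifold is not of type $(2,2,2,2)$;
\item a marked affine map of $\OO$, with the corners as postcritical set, whose
matrix has equal or non-integer eigenvalues.
\end{enumerate}
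\end{theorem}

In the second case $\det A\ge2$, so no eigenvalue is a root of unity. In the first
case we have Thurston rigidity \cite{DH,BCT}: every equivalence between two such
maps is represented by a M\"obius conjugacy. When three marked points are placed at
$0,1,\infty$, these rigid models are given by algebraic numbers. They can therefore
be triangulated and compared exactly.

\section{Centralizers in the mapping class group}\label{sec:mcg}

Let $S$ be an oriented surface of genus $g$ with $p$ punctures. Let $\|\cdot\|$ be
word length in a finite generating set $\calG$ of $\Mod(S)$, put
$d(x,y)=\|x^{-1}y\|$, and write $C(\phi)$ for the centralizer of $\phi$. We prove
Theorem~\ref{thm:centralizer} in the following form.

\begin{theorem}\label{thm:precise}
There is $M_0=M_0(S,\calG)$ such that every centralizer $C(\phi)$ is generated by
its elements of length at most $M_0\max(1,\|\phi\|)$.
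\end{theorem}

We may assume $3g-3+p\ge1$, since otherwise $\Mod(S)$ is finite or isomorphic to the
mapping class group of the once-punctured torus. In this section the constants in
$O(\cdot)$ depend only on $S$ and $\calG$, and \emph{near} means at distance $O(1)$.

\subsection{Tools}

\begin{theorem}[{\cite[Theorem B]{Tao}}]\label{thm:tao}
If $\phi,\phi'\in\Mod(S)$ are conjugate, then $\phi'=\eta^{-1}\phi\eta$ for some
$\eta$ with $\|\eta\|=O(\|\phi\|+\|\phi'\|)$.
\end{theorem}

Fix a marking $\mu_0$ of $S$. Let $W$ range over the essential connected
subsurfaces other than pairs of pants, including annuli and $S$ itself. For
$x\in\Mod(S)$, choose a vertex $x_W$ in the projection of $x\mu_0$ to the curve
graph $\calC(W)$. Write $d_W(x,y)$ for the distance from $x_W$ to $y_W$. Each
$h\in\Mod(S)$ induces an isometry $\calC(W)\to\calC(hW)$ taking $x_W$ near
$(hx)_{hW}$. Put $[t]_k=t$ for $t\ge k$, and $[t]_k=0$ for $t<k$.

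\begin{theorem}[\cite{MM1,MM2}]\label{thm:MM}
The graphs $\calC(W)$ are uniformly hyperbolic, and $d_W(x,y)=O(d(x,y))$. For each
sufficiently large $k$, the quantities $d(x,y)$ and $\sum_W[d_W(x,y)]_k$ agree up to
multiplicative and additive constants depending only on $S$, $\calG$ and $k$.
\end{theorem}

In particular, if $x_W$ is near $y_W$ for every $W$, then $x$ is near $y$.

\begin{theorem}[\cite{BM,BKMM}]\label{thm:realize}
\emph{(a)} For $x,a,b\in\Mod(S)$ there is $\kappa(x,a,b)\in\Mod(S)$ whose projection
to each $\calC(W)$ is near the center of the triangle $x_W,a_W,b_W$.

\emph{(b)} For every $r$ there is $r'$ with the following property. Let a point
$p_W\in\calC(W)$ be given for each $W$. Suppose that for any $U,V$ some
$z\in\Mod(S)$ has $z_U,z_V$ within $r$ of $p_U,p_V$. Then some $z\in\Mod(S)$ has
$z_W$ within $r'$ of $p_W$ for all $W$.
\end{theorem}

Part (a) is \cite[Theorem 3.2]{BM}. Part (b) restates the consistency theorem
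\cite[Theorem 4.3]{BKMM}, also quoted in \cite[\S2]{BM}. That theorem says that
$(p_W)$ is close to the projections of a marking if and only if it satisfies
certain inequalities, with uniform constants in both directions. Each of the
inequalities involves only two coordinates.

\subsection{Common prefixes}
Let $\gamma^W_{x,a}$ be a unit speed geodesic from $x_W$ to $a_W$, and let
\[
(a|b)^W_x=\tfrac12\big(d_W(x,a)+d_W(x,b)-d_W(a,b)\big).
\]
We use the standard consequences of hyperbolicity. The points $\gamma^W_{x,a}(t)$
and $\gamma^W_{x,b}(t)$ are near each other for $t\le(a|b)^W_x$. For $t=(a|b)^W_x$
they are near the center of the triangle $x_W,a_W,b_W$. Finally,
$(b|c)^W_x\ge\min\{(a|b)^W_x,(a|c)^W_x\}-O(1)$.

Given $x\in\Mod(S)$ and a finite tuple $\ba$ in $\Mod(S)$, pick an entry $a$ of
$\ba$ and set
\begin{equation}\label{eq:prefix}
p_W(x;\ba)=\gamma^W_{x,a}\Big(\min_{b\in\ba}\,(a|b)^W_x\Big).
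\end{equation}
This is where the geodesics from $x_W$ to the entries of $\ba$ stop travelling
together. The minimum differs by $O(1)$ from $\min_{b,c\in\ba}(b|c)^W_x$, so another
choice of $a$ moves $p_W$ by $O(1)$. Here and below, the constants do not depend on
the length of $\ba$.

\begin{lemma}\label{lem:prefix}
There is $P(x;\ba)\in\Mod(S)$ whose projection to each $\calC(W)$ is near
$p_W(x;\ba)$. Moreover:
\begin{enumerate}
\item $P(x;a,\dots,a)$ is near $a$;
\item $hP(x;\ba)$ is near $P(hx;h\ba)$ for every $h\in\Mod(S)$;
\item moving $x$ and each entry of $\ba$ by at most $n$ moves $P(x;\ba)$ by $O(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a\in\ba$. Given $U$ and $V$, let $b$ and $c$ attain the minimum in
\eqref{eq:prefix} for $U$ and $V$ respectively. In every $\calC(W)$, the element
$\kappa\big(x,\kappa(x,a,b),\kappa(x,a,c)\big)$ projects near
\[
\gamma^W_{x,a}\big(\min\{(a|b)^W_x,(a|c)^W_x\}\big).
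\]
For $W=U$ and $W=V$ this point is $p_W$. So $P(x;\ba)$ exists by
Theorem~\ref{thm:realize}(b).

In (1) and (2), the two elements have nearby projections to every $\calC(W)$, so
they are near each other. The same holds in (3) when $n=1$, because the endpoints of
the geodesic in \eqref{eq:prefix} and the parameter along it all change by $O(1)$.
For general $n$, make $n$ such moves.
\end{proof}

\begin{lemma}\label{lem:window}
Let $x,a_{-N},\dots,a_N\in\Mod(S)$, and put $w_j=P(x;a_{j-N},\dots,a_j)$ for
$0\le j\le N$. Then
\[
\sum_{j=0}^{N-1}d(w_j,w_{j+1})=O\big(d(x,a_0)+N\big).
\]
\end{lemma}

\begin{proof}
Fix $W$ and put $t_i=(a_0|a_i)^W_x\in[0,d_W(x,a_0)]$. Each of the tuples contains
$a_0$, so $w_j$ projects near $\gamma^W_{x,a_0}(s_j)$, where
\[
s_j=\min\Big\{\min_{j-N\le i\le0}t_i,\ \min_{0\le i\le j}t_i\Big\}.
\]
Both inner minima are monotone in $j$. Hence
$\sum_j|s_{j+1}-s_j|\le2d_W(x,a_0)$.

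Choose $k=O(1)$, large enough for Theorem~\ref{thm:MM}, so that
$d_W(w_j,w_{j+1})\le|s_{j+1}-s_j|+k$. If $d_W(w_j,w_{j+1})\ge2k$, then
$|s_{j+1}-s_j|\ge k$. In that case $d_W(x,a_0)\ge k$ and
$d_W(w_j,w_{j+1})\le2|s_{j+1}-s_j|$. Therefore
\[
\sum_j\big[d_W(w_j,w_{j+1})\big]_{2k}\le4\,\big[d_W(x,a_0)\big]_k.
\]
Sum over $W$ and apply Theorem~\ref{thm:MM} to both sides.
\end{proof}

\subsection{Generating the centralizer}
Fix $\phi$ and put $L=\max(1,\|\phi\|)$.

\begin{proposition}\label{prop:chain}
For every $\psi\in C(\phi)$ and every integer $N\ge1$, there is a sequence in
$\Mod(S)$ from $1$ to $\psi$, with steps of length $O(NL)$, all of whose terms $z$
satisfy
\[
d(z,\phi z)=O\big(\|\psi\|/N+NL\big).
\]
\end{proposition}

\begin{proof}
Let $a$ run along a word geodesic from $1$ to $\psi$, and put
\[
z(a)=P(1;a,\phi a,\dots,\phi^Na).
\]
The metric is left invariant, so consecutive terms are near each other by
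Lemma~\ref{lem:prefix}(3). If $a$ is $1$ or $\psi$, then $\phi^ia=a\phi^i$ is within
$NL$ of $a$ for $0\le i\le N$, and so $z(a)$ is within $O(NL)$ of $a$. Add $1$ and
$\psi$ at the two ends of the sequence. They are moved at most $L$ by $\phi$.

Now fix $a$, write $z=z(a)$, and apply Lemma~\ref{lem:window} with $x=1$ and
$a_i=\phi^ia$. By Lemma~\ref{lem:prefix}, the element $\phi^{j-N}z$ is near
$P(\phi^{j-N};a_{j-N},\dots,a_j)$, which is within $O(NL)$ of $w_j$. Thus
\[
N\,d(z,\phi z)=\sum_{j=0}^{N-1}d\big(\phi^{j-N}z,\phi^{j+1-N}z\big)
=O\big(\|a\|+N^2L\big).
\]
Since $\|a\|\le\|\psi\|$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
For any $z$, the conjugate $z^{-1}\phi z$ has length $d(z,\phi z)$. By
Theorem~\ref{thm:tao} it equals $\eta^{-1}\phi\eta$ with
$\|\eta\|=O(L+d(z,\phi z))$. Then $z\eta^{-1}$ lies in $C(\phi)$, at distance
$\|\eta\|$ from $z$.

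Let $\psi\in C(\phi)$, and make this replacement at each interior term of the
sequence in Proposition~\ref{prop:chain}. We get a sequence in $C(\phi)$ from $1$ to
$\psi$. It expresses $\psi$ as a product of elements of $C(\phi)$ of length at most
$K(\|\psi\|/N+NL)$, where the integer $K$ depends only on $S$ and $\calG$. With
$N=2K$, the factors have length at most
\[
\tfrac12\|\psi\|+2K^2L.
\]
They are all shorter than $\psi$ if $\|\psi\|>4K^2L$. Induction on $\|\psi\|$ proves
the theorem with $M_0=4K^2$.
\end{proof}

\section{Equivalences of first return maps}

We turn to Theorem~\ref{thm:decide}, beginning with the periodic thick parts.

\begin{theorem}\label{thm:pieces}
Let $F,G\colon X\to X$ be first return maps of canonical decompositions. The set of
pure equivalences from $F$ to $G$ can be computed.
\end{theorem}

For affine maps we need the following form of rigidity; compare \cite[\S4]{RSY} and
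\cite{BD3}. The proof is a variant of the usual pullback argument that does not
require expansion.

\begin{lemma}\label{lem:affine}
Let $F,G$ be affine maps as in Theorem~\ref{thm:SY}(2), with marked sets $Q,Q'$.
Every equivalence from $F$ to $G$ is represented by an affine conjugacy.
\end{lemma}

\begin{proof}
Let $h_0F=Gh_1$ be the equivalence. Relative to the corners, $h_0$ and $h_1$ are
isotopic to an affine homeomorphism $\alpha$ \cite[\S2.2.5]{FM}. Their lifts to the
plane agree on $\frac12\Z^2$ with lifts of $\alpha$. So suitable lifts of $\alpha F$
and $G\alpha$ agree on $\frac12\Z^2$, and hence $\alpha F=G\alpha$. After composing
with $\alpha^{-1}$, we may assume that $G=F$ as unmarked maps, and that $h_0$ is
isotopic to the identity relative to the corners. We must show that it is isotopic
to the identity relative to $Q$.

Lift the given isotopy to an isotopy $u^t$ of the plane with $u^0=\mathrm{id}$. It
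commutes with $\Omega$, so all the vectors $u^t(x)-x$ lie in one closed disk $B$
about $0$. Let $\tilde F(x)=Ax+b$ be a lift of $F$. The isotopy
$\tilde F^{-n}u^t\tilde F^n$ also commutes with $\Omega$, and it keeps each $x$ inside
$x+A^{-n}B$. It descends to an isotopy, relative to the corners, from the identity
to a map $h_n$, and $h_nF=Fh_{n+1}$. By uniqueness of lifts, $h_1$ is the map we
began with. Lifting the isotopy from $h_0$ to $h_1$ repeatedly shows that all the
$h_n$ are isotopic relative to $Q$.

Marked points are preperiodic and no eigenvalue of $A$ is a root of unity. Hence the
preimage of $Q\cup Q'$ in the plane lies in a lattice $\Lambda=\frac1m\Z^2$. The
matrix $A$ acts bijectively on $\bigcap_{n\ge0}A^n\Lambda$. This group cannot have
rank two, as $\det A\ge2$, or rank one, as $\pm1$ is not an eigenvalue. So it is
trivial, and $A^n\Lambda\cap2B=\{0\}$ for large $n$.

For such $n$ the ellipses $q+A^{-n}B$, $q\in\Lambda$, are disjoint. Those not
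centered in $\frac12\Z^2$ project to embedded disks in $\OO$. During the isotopy from
the identity to $h_n$, each non-corner point of $Q$ stays in its own disk. It ends in
$Q'$, and thus where it started. The braid traced out by these points is therefore
trivial. By the Birman exact sequence, $h_n$ is isotopic to the identity relative to
$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
By Lemma~\ref{lem:cosets}(a), applied to orderings of $Q_X$, it suffices to compute
the set $E$ of all equivalences. This set is empty or a coset. We may assume that $F$
and $G$ have the same degree. In degree at least two we replace them by their models,
which we may assume to be of the same kind.

\smallskip
I. \emph{Rational maps.} By rigidity, it is enough to test the finitely many
M\"obius maps that take one marked set to the other.

\smallskip
II. \emph{Affine maps.} Let $A,A'$ be the matrices, and let $Q,Q',\Lambda$ be as
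above. For $M\in\SL_2(\Z)$, the equation $MA=A'M$ says that $A$ and $A'$ have the same
trace and that $M$ is an equivalence of the binary quadratic forms $\det(x,Ax)$ and
$\det(x,A'x)$. Gauss's reduction theory computes the set of such $M$, and likewise
with $-A'$ in place of $A'$. So we can compute the set of affine homeomorphisms
$\alpha$ whose matrix satisfies $MA=\pm A'M$.

By Lemma~\ref{lem:affine}, $E$ consists of those $\alpha$ in this set for which
$\alpha(Q)=Q'$ and $\alpha F(0)=G\alpha(0)$ in $\OO$. These conditions depend only on
the permutation of the finite set $\Lambda/\Omega$ induced by $\alpha$. So
Lemma~\ref{lem:cosets} computes $E$.

\smallskip
III. \emph{Homeomorphisms.} Write $Q=Q_X$. Let $p$ and $q$ be fixed points of $F$ and
$G$, both marked or both unmarked. Consider the homeomorphisms that preserve $Q$, take
$p$ to $q$, and conjugate $F$ to $G$ up to isotopy relative to $Q\cup\{q\}$. Let
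$E(p,q)\subset E$ be the set of their classes.

This set can be computed. After a conjugation we have $p=q$, and the mapping classes of
$(S^2,Q\cup\{p\})$ fixing $p$ form the quotient of a braid group by its full twist
$\Delta^2$ \cite[Chapter 9]{FM}. Let $\beta,\beta'$ be braids representing $F,G$. We
need the braids conjugating $\beta$ to $\beta'\Delta^{2j}$, and exponent sums leave at
most one possible $j$. Garside's algorithm \cite{Ga} decides whether there is such a
braid and finds one. Makanin's algorithm \cite{Ma,FG} finds generators for the
centralizer of $\beta$. Both work for any number of strands.

By Lemma~\ref{lem:cosets}(b), it remains to cover $E$ by finitely many explicit sets
$E(p,q)$. This is immediate if $F$ fixes a marked point. Suppose it does not. Choose a
point in each component of the fixed sets of $F$ and $G$, which are finite polyhedra.
We use the basic argument of Nielsen fixed point theory.

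Given $h\in E$, take a piecewise linear isotopy $F_t$ relative to $Q$ from $hFh^{-1}$
to $G$. The set $Z=\{(x,t):F_t(x)=x\}$ is a compact polyhedron disjoint from
$Q\times[0,1]$. The Lefschetz number is $2$, so by homotopy invariance of the fixed
point index some component of $Z$ meets both $t=0$ and $t=1$. It contains a path
$(x(s),t(s))$ from $(h(p),0)$ to $(q,1)$, where $p,q$ are among the chosen points. Take
an isotopy $k_s$ relative to $Q$ with $k_0=\mathrm{id}$ and $k_s(h(p))=x(s)$. Then
$k_s^{-1}F_{t(s)}k_s$ is an isotopy from $hFh^{-1}$ to $k_1^{-1}Gk_1$ relative to
$Q\cup\{h(p)\}$. So the class of $k_1h$, which is the class of $h$, lies in $E(p,q)$.
\end{proof}

\section{From thick parts to the whole sphere}

Let $f,g$ be Thurston maps with the same marked set $Q$ and the same canonical
obstruction $\Gamma$. Every pure equivalence lies in the stabilizer $\PMod_\Gamma$ of
$\Gamma$ in $\PMod(S^2,Q)$. Distinct curves of $\Gamma$ partition $Q$ differently, so
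this stabilizer preserves each curve and each thick part. Restriction $h\mapsto(h_X)$
to the thick parts gives a central extension \cite[\S3.6]{FM}
\[
1\longrightarrow\Z^\Gamma\longrightarrow\PMod_\Gamma\longrightarrow
\prod_X\PMod(X)\longrightarrow1,
\]
where the Dehn twists about the curves of $\Gamma$ form a basis of $\Z^\Gamma$.

Write $\lambda=\lambda_{f,g}$. If $h\in\PMod_\Gamma$ lifts, then its lift carries
$f^{-1}(\Gamma)$ to $g^{-1}(\Gamma)$. Hence $\lambda(h)\in\PMod_\Gamma$ and
$\tau_f=\tau_g$. We may therefore assume $\tau_f=\tau_g=\tau$, since otherwise there is
no pure equivalence. Restricting the lift to thick parts gives
\begin{equation}\label{eq:natural}
\lambda(h)_X=\lambda_X(h_{\tau X}),\qquad\text{where }\lambda_X=\lambda_{f_X,g_X}.
\end{equation}
Put $e(h)=h^{-1}\lambda(h)$. The pure equivalences are the solutions of $e(h)=1$. We
first solve this equation up to twists.

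\begin{proposition}\label{prop:thick}
The set $E=\{h\in\PMod_\Gamma: h\text{ lifts and }e(h)\in\Z^\Gamma\}$ can be computed.
\end{proposition}

\begin{proof}
By \eqref{eq:natural}, $h\in E$ exactly when $h$ lifts and $h_X=\lambda_X(h_{\tau X})$
for all $X$. Let $R$ contain one thick part from each cycle of $\tau$. Consider the
tuples $(h_X)$ such that
\begin{enumerate}
\item for $X\in R$, $h_X$ is a pure equivalence of the first return maps;
\item for $X\notin R$, $h_{\tau X}$ lifts and $h_X=\lambda_X(h_{\tau X})$.
\end{enumerate}
Theorem~\ref{thm:pieces} computes the coordinates in $R$ satisfying (1). Order the other
parts so that $\tau X$ lies in $R$ or precedes $X$. For each $X$ in turn, restrict to
the tuples for which $h_{\tau X}$ lifts, and adjoin the coordinate
$\lambda_X(h_{\tau X})$. By \S\ref{ss:lifts}, this computes the tuples satisfying (1) and
(2).

Take their preimage in $\PMod_\Gamma$, adding the twists to the generators, and restrict
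to those $h$ that lift. The resulting set contains $E$. Conversely, let $h$ belong to it
and let $X\in R$. Then $\lambda_X(h_{\tau X})$ exists by \eqref{eq:natural}. By (2) it is
the lift of $h_X$ through the first return maps, and by (1) it equals $h_X$. So $h\in E$.
\end{proof}

\begin{proposition}\label{prop:thin}
Suppose $E=c\,\langle k_1,\dots,k_r\rangle$. Then the elements
$v_i=k_i^{-1}\lambda_{f,f}(k_i)$ lie in $\Z^\Gamma$. A pure equivalence from $f$ to $g$
exists if and only if, in additive notation,
\begin{equation}\label{eq:linear}
e(c)+n_1v_1+\dots+n_rv_r=0
\end{equation}
has an integer solution. In that case $c\,k_1^{n_1}\cdots k_r^{n_r}$ is a pure
equivalence.
\end{proposition}

\begin{proof}
Let $k\in\langle k_1,\dots,k_r\rangle$. Both $c$ and $ck$ lift, so $k[f]=[f]$, and
$v(k)=k^{-1}\lambda_{f,f}(k)$ is defined. Since $e(c)$ is central, \eqref{eq:cocycle}
gives
\[
e(ck)=k^{-1}e(c)\lambda_{f,f}(k)=e(c)\,v(k).
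\]
In particular $v(k)\in\Z^\Gamma$. The same calculation now gives $v(kk')=v(k)v(k')$. So
$e(E)$ is the set of values of the left side of \eqref{eq:linear}.
\end{proof}

\section{Deciding Thurston equivalence}\label{sec:algorithm}

Let $f,g$ be Thurston maps with marked sets $Q_f,Q_g$.

\medskip
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item If the degrees or the numbers of marked points differ, go to step (4). If there
are only two marked points, each map is equivalent to $z^n$ or $z^{-n}$, where $n$ is the
degree, according as it fixes or exchanges the two points. In that case, find an
equivalence by enumeration and halt if the signs agree, and go to step (4) if they do not.
\item Find $\Gamma_f$, $\Gamma_g$ and the models of the first return maps
(Theorem~\ref{thm:SY}).
\item For each bijection $Q_f\to Q_g$ taking the partitions defined by $\Gamma_f$ to those
defined by $\Gamma_g$:
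\begin{enumerate}
\item extend it to a homeomorphism $\theta$ with $\theta(\Gamma_f)=\Gamma_g$;
\item compute the set $E$ for $f$ and $\theta^{-1}g\theta$
(Proposition~\ref{prop:thick}), which is empty if their maps $\tau$ differ;
\item if $E$ is nonempty and \eqref{eq:linear} has an integer solution, return
$\theta\,c\,k_1^{n_1}\cdots k_r^{n_r}$ and halt.
\end{enumerate}
\item Report that $f$ and $g$ are not equivalent.
\end{enumerate}

Every step terminates. A class returned in step (3) is an equivalence by
Proposition~\ref{prop:thin}. Conversely, any equivalence $h$ carries $\Gamma_f$ to
$\Gamma_g$, so it induces one of the bijections in step (3). Then $\theta^{-1}h$ is a pure
equivalence from $f$ to $\theta^{-1}g\theta$, and the test in step (3c) succeeds. This
proves Theorem~\ref{thm:decide}. \qed

\end{document}
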